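\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof of the Oracle Lower Bound\\ for $\ell$-Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\ell$-matroid intersection problem we must decide whether some set is a basis of each of $\ell$ given matroids. The main theorem of Doron-Arad, Kulik and Shachnai states that, for $\ell\ge3$ and a ground set of size $n=N^{\ell-1}$, randomized algorithms need $2^{n-5N\log n}$ independence queries. We give a short, self-contained proof of the lower bound
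\[
2^{\,n-\left(\frac{\ell-1}{2}(N-1)+5\right)\log n}
\]
for all $\ell\ge3$ and $N\ge2$. It uses no reduction and no matroid theory beyond the definitions.

For $3\le\ell\le11$ this gives their statement in full. For $\ell\ge12$ we fall short of it: we obtain the constant $(\ell-1)/2$ in place of $5$. The original proof does not cover this range either, as it undercounts for every $\ell\ge4$. We show that the loss is unavoidable for their construction: when $\ell\ge13$ and $N$ is large, their hard instances can be solved with fewer than $2^{n-5N\log n}$ queries.
\end{abstract}

\section{Introduction}

A \emph{matroid} on a finite set $E$ is given by a family of subsets of $E$, called \emph{independent}, that obeys three axioms. The empty set is independent. Subsets of independent sets are independent. If $A,B$ are independent and $|A|<|B|$, then $A\cup\{a\}$ is independent for some $a\in B\setminus A$. A \emph{basis} is a maximal independent set. A common basis of two matroids can be found in polynomial time \cite{Edm70}, whereas three matroids can encode $3$-dimensional matching. We study the query complexity of the general problem.

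\begin{center}
\begin{tabular}{p{0.8in}p{5in}}
\hline
\multicolumn{2}{c}{Oracle $\ell$-matroid intersection ($\ell$-MI)}\\
\hline
\textbf{Instance} & A set $E$ of size $n$, and independence oracles for $\ell$ matroids on $E$.\\
\textbf{Objective} & Determine whether some subset of $E$ is a basis of all $\ell$ matroids.\\
\hline
\end{tabular}
\end{center}

Exhaustive search takes about $2^n$ queries. Lower bounds of the form $c^n$ with $1<c<2$ follow from \cite{BS21,HIMOS24}. Doron-Arad, Kulik and Shachnai \cite{DKS} were the first to obtain a bound of the form $2^{n-o(n)}$. Writing $N=n^{1/(\ell-1)}$, their Theorem~1.1 makes the following claim.\footnote{All numbering and all comments on \cite{DKS} refer to its arXiv version.}
\begin{quote}
$(\star)$\quad For all integers $\ell\ge3$ and $N\ge2$, a randomized algorithm for oracle $\ell$-MI needs at least $2^{n-5N\log n}$ queries on instances with $n=N^{\ell-1}$ elements.
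\end{quote}
Their proof introduces an auxiliary oracle problem and reduces it to a collection of $\ell$-MI instances, one for each matrix in a certain family. This suggests the following question.

\begin{center}
\fbox{\parbox{0.85\textwidth}{\textbf{Question 1:} \emph{Is there a direct proof of the lower bound, and what constant does it give in the exponent?}}}
\end{center}

\subsection{Our Results}

We give a direct proof of the following bound. It also holds for algorithms with two-sided error, and for the expected number of queries.

\begin{theorem}\label{thm:main}
Let $\ell\ge3$ and $N\ge2$ be integers, and let $n=N^{\ell-1}$. Every randomized algorithm for oracle $\ell$-MI makes at least
\[
2^{\,n-\left(\frac{\ell-1}{2}(N-1)+5\right)\log n}
\]
queries on some instance with $n$ elements.
\end{theorem}

Put $c_\ell=\max\{5,\frac{\ell-1}{2}\}$. Since $\frac{\ell-1}{2}(N-1)+5\le c_\ell N$, we get the following.

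\begin{corollary}\label{cor:main}
For all $\ell\ge3$ and $N\ge2$, oracle $\ell$-MI on $n=N^{\ell-1}$ elements requires $2^{n-c_\ell N\log n}$ queries. In particular, $(\star)$ holds for $3\le\ell\le11$ and all $N\ge 2$.
\end{corollary}

For $3$-MI, Theorem~\ref{thm:main} gives $2^{n-(\sqrt n+4)\log n}$, which improves on $2^{n-5\sqrt n\log n}$. The parameterized lower bound of \cite[Theorem~1.3]{DKS} uses $(\star)$ only for fixed $\ell$ and does not depend on the value of the constant. Corollary~\ref{cor:main} can therefore replace $(\star)$ there for every $\ell$.

\subsubsection{Relation to the Original Statement}

\textbf{We do not prove $(\star)$ for $\ell\ge12$.} To our knowledge it is open in that range, because the argument of \cite{DKS} has a gap when $\ell\ge4$.

That argument takes the grid $[N]^{\ell-1}$ as ground set, and records in a matrix how many points a set has in each axis-parallel slice. Definition~3.1 of \cite{DKS} caps the entries of the matrix at $N$, and their Lemma~3.12 asserts that the matrix of every set of size between $2$ and $n-1$ obeys the cap. But a slice has $N^{\ell-2}$ points, so for $\ell\ge4$ a full slice is a counterexample. The cap is what yields the count of $(N+1)^{(\ell-1)N}$ matrices in their Claim~4.4. With the correct cap the count becomes $(N^{\ell-2}+1)^{(\ell-1)N}$, which exceeds $n^{5N}$ once $\ell\ge7$.

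Our second result shows that no better analysis can close the gap for all $\ell$. Call an instance a \emph{grid instance} if its ground set is $[N]^{\ell-1}$ and, for each $j\le\ell-1$, its $j$-th matroid is a partition matroid whose parts are the slices in direction $j$. The last matroid is arbitrary. Up to the order of the matroids, all hard instances in \cite{DKS} and in this paper are of this kind.

\begin{theorem}\label{thm:limit}
Fix $\ell\ge3$ and let $N\to\infty$. Grid instances can be solved deterministically with at most $2^{\,n-(\frac{\ell-2}{2}-o(1))N\log n}$ queries. For $\ell\ge13$ and large $N$, this is fewer than $2^{n-5N\log n}$.
\end{theorem}

Theorem~\ref{thm:limit} does not refute $(\star)$, since other instances could be harder. Table~\ref{tab:results} compares the three bounds.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & Constant $c$ & Range\\
\midrule
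Lower bound stated in \cite{DKS} & $5$ & proved there for $\ell=3$\\
Lower bound of Corollary~\ref{cor:main} & $\max\{5,(\ell-1)/2\}$ & all $\ell\ge3$, $N\ge2$\\
Upper bound for grid instances & $(\ell-2)/2-o(1)$ & fixed $\ell\ge3$, $N\to\infty$\\
\bottomrule
\end{tabular}
\caption{Query bounds of the form $2^{n-cN\log n}$.}\label{tab:results}
\end{table}

\subsection{Our Techniques}

The hard instances are those of \cite{DKS}: partition matroids on a grid, together with one paving matroid. Our contribution is their analysis. We sort the subsets of the grid by their slice counts and keep a single largest class $\cF$. Two members of $\cF$ never differ by one swap. Hence an additional matroid can forbid any subfamily of $\cF$, and an algorithm must test the members of $\cF$ one at a time.

Choosing the class at the outset removes the auxiliary Empty Set problem, the reduction over all matrices, the simulation of one oracle by another, and the special cases for extreme ranks. The capacities come from an actual set, so no conditions on matrices are needed. A direct check of the exchange axiom replaces the structure theorem for paving matroids used in \cite{DKS}. The plain pigeonhole principle then gives $(\star)$ for $\ell\le6$, and a weighted version extends it to $\ell\le11$.

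The tools are classical. That a family with no single swaps defines a matroid goes back to Piff and Welsh \cite{PW71}; see \cite[Lemma~8]{BPP15}. Graham and Sloane \cite{GS80} obtained large families of this kind by fixing the value of an additive invariant. Hiding one basis in such a matroid is the method of Lov\'asz \cite{Lov81} and Jensen and Korte \cite{JK82}, also used in \cite{BS21,HIMOS24}. Its randomized form is the usual sensitivity argument \cite{Nis91}. Our weighted count is a form of the fact that the Gaussian has the largest entropy for a given variance \cite{CT06}. None of these results is assumed below.

\paragraph{Organization} Section~\ref{sec:prel} fixes notation. Section~\ref{sec:matroids} defines the matroids, and Section~\ref{sec:lower} proves Theorem~\ref{thm:main}. Section~\ref{sec:limit} proves Theorem~\ref{thm:limit} and is not needed for the lower bound. Open problems are in Section~\ref{sec:discussion}.

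\section{Preliminaries}\label{sec:prel}

\paragraph{Notation} We write $[N]=\{1,\dots,N\}$, $A+a=A\cup\{a\}$ and $\log=\log_2$. Throughout, $d=\ell-1\ge2$, $N\ge2$, $n=N^d$ and $m=n/N$. Thus $n\ge2^d\ge4$ and $m\ge2$.

\paragraph{Matroids} A \emph{partition matroid} is specified by a partition of the ground set and a capacity for each part. A set is independent if it exceeds no capacity. If every capacity is at most the size of its part, the bases are the sets that meet every capacity exactly.

\paragraph{Randomized Algorithms} We require only that an algorithm accept each ``yes''-instance with probability at least $1/3$ more than it accepts any ``no''-instance. This covers the model of \cite{DKS}, where the two probabilities are at least $1/2$ and exactly $0$. It also covers two-sided error $1/3$.

\section{Matroids on the Grid}\label{sec:matroids}

Let $E=[N]^d$. For $j\in[d]$ and $i\in[N]$, the \emph{slice} $E_{j,i}=\{a\in E: a_j=i\}$ has $m$ points. The $N$ slices in any one direction $j$ partition $E$.

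\begin{definition}
The \emph{profile} of a set $S\subseteq E$ is the array $\big(|S\cap E_{j,i}|\big)_{j\in[d],\,i\in[N]}$. A \emph{class} is a nonempty family consisting of all subsets of $E$ with a given profile.
\end{definition}

Fix a class $\cF\ne\{\emptyset\}$, with profile $(L_{j,i})$. All its members have the same size $k=\sum_iL_{1,i}\ge1$.

\begin{definition}
For $j\in[d]$, let $M_j$ be the partition matroid with parts $E_{j,i}$ and capacities $L_{j,i}$. For $\cH\subseteq\cF$, call a set $A\subseteq E$ independent in $M_\cH$ if $|A|\le k$ and $A\notin\cH$.
\end{definition}

\begin{lemma}\label{lem:matroid}
For every $\cH\subseteq\cF$, the system $M_\cH$ is a matroid. The common bases of $M_1,\dots,M_d,M_\cH$ are exactly the members of $\cF\setminus\cH$.
\end{lemma}

\begin{proof}
Every set of size less than $k$ is independent in $M_\cH$, which gives the first two axioms. Let $A,B$ be independent with $|A|<|B|$. If $B\setminus A$ is a single point $a$, then $A+a=B$ is independent. Otherwise take distinct $a,b\in B\setminus A$. Some slice contains $a$ but not $b$, so $A+a$ and $A+b$ have different profiles. One of them therefore lies outside $\cF$, and it is independent because its size is at most $k$.

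A set is a basis of all of $M_1,\dots,M_d$ exactly when it meets every capacity $L_{j,i}$, that is, when it belongs to $\cF$. Such a set has size $k$, so it is a basis of $M_\cH$ exactly when it is not in $\cH$.
\end{proof}

\section{A Lower Bound for Oracle $\ell$-MI}\label{sec:lower}

We first bound the number of queries in terms of the size of a class, and then find a large class.

\begin{lemma}\label{lem:queries}
For every class $\cF\ne\{\emptyset\}$, every randomized algorithm for oracle $\ell$-MI makes at least $|\cF|/3$ queries in expectation on the instance $I=(M_1,\dots,M_d,M_\cF)$.
\end{lemma}

\begin{proof}
For $S\in\cF$, let $I_S=(M_1,\dots,M_d,M_{\cF\setminus\{S\}})$. By Lemma~\ref{lem:matroid}, $I$ is a ``no''-instance and $I_S$ is a ``yes''-instance. They differ only in the answer of the last oracle to the query $S$. With the same random bits, the runs on $I$ and $I_S$ coincide unless the run on $I$ makes this query. Hence the run on $I$ makes it with probability at least $1/3$. Sum over $S\in\cF$.
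\end{proof}

There are at most $(m+1)^{dN}\le(3n/4)^{dN}\le n^{dN}/3$ profiles, since $dN\ge4$. So some class has at least $3\cdot2^{n-dN\log n}$ members, and Lemma~\ref{lem:queries} already proves $(\star)$ for $\ell\le6$. To go further, we use the fact that a typical slice count is within about $\sqrt m$ of $m/2$.

\begin{lemma}\label{lem:count}
Let $K=d(N-1)$. A largest class $\cF$ satisfies $|\cF|\ge3\cdot2^n/n^{K/2+5}$.
\end{lemma}

\begin{proof}
The profile of $S$ is determined by $|S|$ and the $K$ counts $|S\cap E_{j,i}|$ with $i<N$. Define
\[
\varphi(x)=\exp\left(-\frac{(x-m/2)^2}{m}\right),\qquad
w(S)=\prod_{j\in[d]}\ \prod_{i<N}\varphi\big(|S\cap E_{j,i}|\big).
\]
For a uniformly random $S\subseteq E$, each count has mean $m/2$ and variance $m/4$, so the average of $\ln w(S)$ is $-K/4$. Applying the AM--GM inequality, and then grouping the sets by class, we get
\[
2^n\exp(-K/4)\ \le\ \sum_{S\subseteq E}w(S)\ \le\ |\cF|\,(n+1)\Big(\sum_{x\in\mathbb Z}\varphi(x)\Big)^K .
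\]
Since $\varphi$ is unimodal, its sum over $\mathbb Z$ is at most its maximum plus its integral, which is $1+\sqrt{\pi m}$. For $m\ge2$ we have $\exp(1/4)\,(1+\sqrt{\pi m})\le\sqrt{11m}$. Therefore
\begin{equation}\label{eq:count}
|\cF|\ \ge\ \frac{2^n}{(n+1)\,(11m)^{K/2}}\ =\ \frac{2^n}{(n+1)\,n^{K/2}\,(11/N)^{d(N-1)/2}} .
\end{equation}
We have $(11/N)^{N-1}\le64$ for all $N\ge2$: the value is at most $1$ for $N\ge11$, and below $24$ for $N=2,\dots,10$. Thus $(11/N)^{d(N-1)/2}\le8^d\le n^3$. Finally, $n+1\le n^2/3$ because $n\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cF$ be a largest class. The class $\{\emptyset\}$ has only one member, so we may take $\cF\ne\{\emptyset\}$. By Lemmas~\ref{lem:queries} and~\ref{lem:count}, every algorithm makes at least $2^n/n^{K/2+5}$ queries on the instance $I$, where $K=(\ell-1)(N-1)$.
\end{proof}

\section{An Upper Bound for Grid Instances}\label{sec:limit}

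We show that no class is much larger than the one found above, by a conditioning argument of Littlewood--Offord type.

\begin{lemma}\label{lem:upper}
For every integer $1\le t<N$, every class has at most $2^n\,t^{-d(d-1)(N-t)/2}$ members.
\end{lemma}

\begin{proof}
For $j\in[d]$ and $i>t$, let $G_{j,i}$ consist of the points of $E_{j,i}$ whose other coordinates are all at most $t$. There are $d(N-t)$ such sets, each of size $g=t^{d-1}$. Among the slices $E_{j',i'}$ with $i'>t$, the set $G_{j,i}$ meets only $E_{j,i}$. In particular, the sets $G_{j,i}$ are pairwise disjoint.

Choose $S\subseteq E$ uniformly at random, and condition on its part outside all the $G_{j,i}$. For $S$ to have a given profile, each count $|S\cap G_{j,i}|$ must now take one prescribed value. These counts are independent, and each takes any given value with probability at most $\binom{g}{\lfloor g/2\rfloor}2^{-g}\le g^{-1/2}$. So $S$ has the given profile with probability at most $g^{-d(N-t)/2}$.
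\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Find a basis of each matroid greedily, using $\ell n$ queries in total. This reveals the rank of the last matroid, and the number of points that a basis of the $j$-th matroid has in each slice $E_{j,i}$. The common bases of the first $d$ matroids are now known, and they form either one class or the empty family. Querying the last oracle on each of them decides the instance.

Apply Lemma~\ref{lem:upper} with $t=\lceil N/\log N\rceil$. Then $N-t=(1-o(1))N$ and $d\log t=(1-o(1))\log n$. So the class has at most $2^{\,n-(\frac{d-1}{2}-o(1))N\log n}$ members, and the other $\ell n$ queries are absorbed in the $o(1)$ term. For $\ell\ge13$ we have $\frac{d-1}{2}=\frac{\ell-2}{2}>5$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

For fixed $\ell$ and $N\to\infty$, inequality \eqref{eq:count} and Lemma~\ref{lem:queries} match Theorem~\ref{thm:limit}. The randomized query complexity of grid instances is therefore $2^{\,n-(\frac{\ell-2}{2}+o(1))N\log n}$. Two questions remain.

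\paragraph{An Absolute Constant} Does $(\star)$ hold for all $\ell$, with $5$ or with any other constant independent of $\ell$? By Theorem~\ref{thm:limit}, a proof would need instances other than grid instances.

\paragraph{The True Complexity} For fixed $\ell$, the algorithm of \cite{DKS} runs in time $2^{n-\Omega(\log^2n)}$. Is the largest possible saving in the exponent polylogarithmic in $n$, or a power of $n$?

\end{document}
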